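\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Id}{\mathrm{Id}}

\title{A short proof of identifiability in Probabilistic Principal Component Analysis with self-masked Missing Not At Random data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the chance of recording a variable depends on its own value, the recorded data are biased and need not determine the underlying distribution. Sportisse, Boyer and Josse stated that probabilistic principal component analysis (PPCA) remains identifiable under such self-masked missing values. We give a short, self-contained proof. The observed density of a pair of variables, divided by the two observed univariate densities, does not depend on the missing-data mechanism. For correlated Gaussian variables its logarithm is a quadratic polynomial. The critical point is the mean, and the inverse Hessian is the covariance matrix with the correlation $\rho$ replaced by $1/\rho$. The argument needs no model for the mechanism and allows every variable to be self-masked. We also show that the original statement needs two corrections, and we determine exactly when identifiability fails.
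\end{abstract}

\section{Introduction}

Values are Missing Completely At Random (MCAR) if their absence is independent of the data, and Missing Not At Random (MNAR) if it depends on quantities that were not recorded \citep{rubin}. A basic MNAR mechanism is \emph{self-masking}, in which the absence of each variable is governed by that variable alone. Before estimating anything under such a mechanism, one must know whether the observed data determine the parameters.

For one Gaussian variable and a monotone mechanism of known form, \citet{miao} show that the variance is identifiable, while the mean may fail to be. A second variable helps. If it is fully observed, its regression on the self-masked variable is unaffected by the selection, an idea used by \citet{brown}, \citet{tang} and \citet{mohan}. \citet[Proposition~1]{sbj} treat the PPCA model \citep{tipping} with several self-masked variables. Their proof takes the variances from \citep{miao}, obtains the means by conditioning, and then recovers the mechanisms and three types of covariances in turn.

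Other results allow all variables to be self-masked. \citet{li} obtain nonparametric identification by solving an integral equation under a completeness condition. They require the probabilities of the missing-data patterns to be bounded away from zero, which excludes logistic and probit self-masking of a Gaussian variable. \citet{bhatt} estimate a Gaussian distribution from its one- and two-dimensional margins when each coordinate is seen on a known set.

Our starting point is related to the local dependence function of \citet{holland}, the mixed derivative of a bivariate log-density, which is unchanged when each coordinate is reweighted. For a Gaussian pair that function is a single number. We keep instead the whole ratio of the joint density to the product of the marginal densities. This ratio is classical (in the Gaussian case it is Mehler's kernel). The point here is that it is observable under self-masking and carries all five parameters of a correlated pair.

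\paragraph{Contributions.}
\begin{itemize}
\item We prove the identifiability result of \citep{sbj} from one cancellation and one $2\times2$ matrix identity (Appendix~\ref{app:main}). The proof uses no earlier identifiability theorem, tail analysis or integral equation, and handles all pairs of variables by the same formula.
\item The hypotheses are weaker than those used in \citep{sbj}. The mechanisms may be unknown and non-monotone, no variable needs to be observed or MCAR, and the noise level may be unknown.
\item We correct two points in the original statement. It omits a non-degeneracy condition that its proof uses, and the loading matrix is determined up to a row permutation only after a normalization. Proposition~\ref{prop:exact} settles the degenerate cases, so identifiability of the means, covariances and mechanisms is proved wherever it holds.
\end{itemize}

\section{PPCA model with self-masked values: identifiability}\label{sec:model}

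\paragraph{Setting}
The rows of the data matrix and of its mask are i.i.d., so we work with one row,
\begin{equation}\label{eq:model}
Y=\alpha+WB+\epsilon\in\R^p,\qquad W\sim\mathcal N(0,\Id_r),\quad \epsilon\sim\mathcal N(0,\sigma^2\Id_p).
\end{equation}
Here $W$ and $\epsilon$ are independent, $\sigma^2>0$, and $B\in\R^{r\times p}$ has rank $r<p$. Thus $Y\sim\mathcal N(\alpha,\Sigma)$, where $\Sigma=B^TB+\sigma^2\Id_p$ is positive definite. We write $f_j$ and $f_{jk}$ for the densities of $Y_j$ and $(Y_j,Y_k)$.

Let $\Omega_j=1$ if $Y_j$ is recorded and $\Omega_j=0$ otherwise. The \emph{observed law} is the law of $\big(\Omega,(Y_j)_{j:\Omega_j=1}\big)$. A given set $\M\subset\{1,\dots,p\}$ indexes the MNAR variables, and the others are MCAR or fully observed. The model consists of \eqref{eq:model} and the following assumptions.
\begin{enumerate}[label=\textbf{A\arabic*.},ref=A\arabic*]
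\item\label{A1} For every $j$, $\PP(\Omega_j=1\mid Y)=g_j(Y_j)$ for some measurable $g_j$, and $\PP(\Omega_j=1)>0$. The function $g_j$ is constant if $j\notin\M$.
\item\label{A2} For $j\ne k$, $\Omega_j$ and $\Omega_k$ are independent given $Y$.
\end{enumerate}
The model of \citep{sbj} is the submodel in which
\begin{equation}\label{eq:mech}
g_m(y)=F_m(\phi_m^0+\phi_m^1y)\quad(m\in\M),\qquad g_j=F_j(\phi_j)\quad(j\notin\M),
\end{equation}
for known, strictly monotone functions $F_1,\dots,F_p:\R\to(0,1)$.\footnote{In \citep{sbj} these functions are also said to have ``finite support''. A strictly monotone function on $\R$ cannot have bounded support, and the logistic function is explicitly allowed there, so we take the support to be $\R$, as in \citep{miao}. Appendix~\ref{app:main} also covers functions that are strictly monotone only on an interval.} A fully observed variable has $g_j=1$ and no mechanism parameter.

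\paragraph{Model identifiability}
A quantity is \emph{identifiable} at a parameter value if it is the same for any two laws of the model that share their observed law, one of them having that parameter value. The next condition is imposed only on the true value, and not on its competitors.
\begin{enumerate}[label=\textbf{A\arabic*.},ref=A\arabic*,start=3]
\item\label{A3} For every $m\in\M$ there is $k\neq m$ such that $\Sigma_{mk}\ne0$.
\end{enumerate}

\begin{prop}\label{prop:main}
Consider the PPCA model \eqref{eq:model} under Assumptions \ref{A1}, \ref{A2} and \ref{A3}.
\begin{enumerate}[label=(\alph*)]
\item The parameters $(\alpha,\Sigma)$ are identifiable, and so is each $g_j$ up to a null set.
\item Under \eqref{eq:mech}, the mechanism parameters $\phi$ are identifiable.
\item The noise level $\sigma^2$ is identifiable, and $B$ is identifiable up to left multiplication by an orthogonal matrix. Among loading matrices whose rows are orthogonal, have distinct norms and have a positive first non-zero entry, $B$ is identifiable up to a row permutation.
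\end{enumerate}
\end{prop}

The complete proof is in Appendix~\ref{app:main}. The statement differs from \citep[Proposition~1]{sbj} in two places, and both changes are necessary.

First, Assumption~\ref{A3} is not stated there. However, the proof given there identifies $\alpha_m$ by dividing by the covariance of $Y_m$ with a variable that is not MNAR. It therefore uses a condition stronger than \ref{A3}. Section~\ref{sec:degenerate} shows that the statement is false with no such condition.

Second, $B$ and $OB$ give the same law for every orthogonal $O$. In particular $B$ cannot be distinguished from $-B$, which is not a row permutation of $B$. The proof in \citep{sbj} chooses $B$ along the principal axes, and the normalization in (c) makes that choice explicit.

\section{Identification from pairs of variables}

Let $h_j$ be the density of the measure $A\mapsto\PP(Y_j\in A,\ \Omega_j=1)$. For $j\neq k$, let $h_{jk}$ be the density of $A\mapsto\PP((Y_j,Y_k)\in A,\ \Omega_j=\Omega_k=1)$. These measures are not normalized, and both are determined by the observed law. We compare $h_{jk}$ with $h_jh_k$.

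\subsection{Toy example: two MNAR variables}

Take $p=2$, $r=1$, $\alpha=(1,0)$, $B=(1,1)$ and $\sigma^2=1$, with both variables self-masked by arbitrary positive functions $g_1,g_2$. The factor $g_1(x)g_2(y)$ appears in both $h_{12}(x,y)$ and $h_1(x)h_2(y)$, so
\[
\log\frac{h_{12}(x,y)}{h_1(x)h_2(y)}=\log\frac{f_{12}(x,y)}{f_1(x)f_2(y)}
=\log\frac2{\sqrt3}-\frac{(x-1)^2-4(x-1)y+y^2}{12}.
\]
The only critical point is the mean $(1,0)$. The inverse Hessian is $\left(\begin{smallmatrix}2&4\\4&2\end{smallmatrix}\right)$. Its diagonal gives the two variances, and $2\cdot2/4=1$ is the covariance.

\subsection{Mean, variances and covariance of a general pair}

\begin{lem}\label{lem:pair}
For $j\ne k$, the function
\[
\Lambda_{jk}(x,y):=\log\frac{f_{jk}(x,y)}{f_j(x)f_k(y)}
\]
is a polynomial. It is zero if $\Sigma_{jk}=0$. Otherwise its unique critical point is $(\alpha_j,\alpha_k)$, and its Hessian is invertible, with
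\begin{equation}\label{eq:hess}
(\nabla^2\Lambda_{jk})^{-1}=
\begin{pmatrix}\Sigma_{jj}&\Sigma_{jj}\Sigma_{kk}/\Sigma_{jk}\\ \Sigma_{jj}\Sigma_{kk}/\Sigma_{jk}&\Sigma_{kk}\end{pmatrix}.
\end{equation}
\end{lem}

This lemma, proved in Appendix~\ref{app:lemma}, is the only computation needed for Proposition~\ref{prop:main}.

\section{Uncorrelated MNAR variables}\label{sec:degenerate}

This section concerns the cases outside Assumption~\ref{A3}. It is not used in the proof of Proposition~\ref{prop:main}.

\paragraph{A counterexample}
Let $p=4$, $r=2$, $\sigma^2=1/2$, $\M=\{1\}$ and
\[
B=\frac12\begin{pmatrix}1&1&1&1\\-1&1&1&1\end{pmatrix},
\]
with $Y_2,Y_3,Y_4$ fully observed. Every variable loads on every latent variable, as in the fully connected model of \citep{sbj}. Yet $Y_1$ has variance $1$ and is independent of the others, so the univariate example of \citet[Example~3]{miao} applies. For the logistic function $F$,
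\[
e^{-(y-1)^2/2}\,F(y-\tfrac32)=e^{-(y-2)^2/2}\,F(\tfrac32-y).
\]
Hence $(\alpha_1,\phi_1^0,\phi_1^1)=(1,-\frac32,1)$ and $(2,\frac32,-1)$ give the same observed law.

\paragraph{The exact condition}
Under \eqref{eq:mech}, call $m\in\M$ \emph{exceptional} if $\Sigma_{mk}=0$ for all $k\neq m$, if $\phi_m^1\neq0$, and if there are real numbers $\lambda,x_0$ such that
\begin{equation}\label{eq:exc}
F_m(x_0+u)=e^{\lambda u}F_m(x_0-u)\ \text{ for a.e.\ }u,
\qquad
\phi_m^0+\phi_m^1\alpha_m+\tfrac12\lambda(\phi_m^1)^2\Sigma_{mm}=x_0 .
\end{equation}

\begin{prop}\label{prop:exact}
Consider the PPCA model \eqref{eq:model} under Assumption~\ref{A2} and the mechanisms \eqref{eq:mech}. Then $\Sigma$ is always identifiable, and conclusion (c) of Proposition~\ref{prop:main} always holds. The parameters $(\alpha,\phi)$ are identifiable if and only if no index is exceptional.
\end{prop}

The proof is in Appendix~\ref{app:exact}. It refines the univariate results of \citet[Theorem~1 and Corollary~2]{miao}, to whom the role of exponential tails and the exact condition in the logistic case are due. The logistic function satisfies the first equation of \eqref{eq:exc} with $\lambda=1$ and $x_0=0$. The probit function never satisfies it, because its left tail decays faster than any exponential. For probit mechanisms, Assumption~\ref{A3} can therefore be dropped.

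\section*{Conclusion}

Self-masking changes the observed densities but preserves the ratio of a bivariate density to the product of its marginals. For a correlated Gaussian pair, this ratio determines the whole distribution, and identifiability of PPCA follows. The low-rank structure is needed only to pass from $\Sigma$ to $(B,\sigma^2)$. We have not addressed the estimation and imputation procedures of \citep{sbj}, which are designed for a different class of mechanisms.

\appendix

\section{Proof of Proposition~\ref{prop:main}}\label{app:main}

\subsection{Proof of Lemma~\ref{lem:pair}}\label{app:lemma}

\begin{proof}
Let $\rho\in(-1,1)$ be the correlation of $Y_j$ and $Y_k$. Put $C_t=\left(\begin{smallmatrix}1&t\\t&1\end{smallmatrix}\right)$, $D=\mathrm{diag}(\Sigma_{jj},\Sigma_{kk})^{1/2}$ and $z=(x-\alpha_j,\,y-\alpha_k)D^{-1}$. The formula for a Gaussian density gives
\[
\Lambda_{jk}(x,y)=-\tfrac12\log(1-\rho^2)+\tfrac12\,z\,(\Id_2-C_\rho^{-1})\,z^T .
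\]
This is zero if $\rho=0$. Otherwise
\[
\Id_2-C_\rho^{-1}=\frac1{1-\rho^2}\begin{pmatrix}-\rho^2&\rho\\ \rho&-\rho^2\end{pmatrix}=C_{1/\rho}^{-1}.
\]
So $z=0$ is the only critical point, and the inverse Hessian is $DC_{1/\rho}D$, which is \eqref{eq:hess}.
\end{proof}

\subsection{Identifiability of the parameters}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\emph{(a) Mean and covariance matrix.}
By \ref{A1} and \ref{A2}, $\PP(\Omega_j=\Omega_k=1\mid Y)=g_j(Y_j)g_k(Y_k)$ for $j\ne k$. Hence, almost everywhere,
\[
h_j(x)=f_j(x)g_j(x),\qquad h_{jk}(x,y)=f_{jk}(x,y)g_j(x)g_k(y),
\]
and therefore
\begin{equation}\label{eq:cancel}
\Lambda_{jk}(x,y)=\log\frac{h_{jk}(x,y)}{h_j(x)h_k(y)}
\quad\text{a.e.\ on }\{h_j>0\}\times\{h_k>0\}.
\end{equation}
This set has positive Lebesgue measure by \ref{A1}. Two polynomials that agree on a set of positive measure are equal, so the observed law determines $\Lambda_{jk}$.

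Now apply Lemma~\ref{lem:pair}. If $\Lambda_{jk}=0$, then $\Sigma_{jk}=0$. Otherwise the critical point and the inverse Hessian of $\Lambda_{jk}$ give $\alpha_j,\alpha_k,\Sigma_{jj},\Sigma_{kk}$ and $\Sigma_{jk}$. This identifies all off-diagonal entries of $\Sigma$ and, by \ref{A3}, the mean and variance of every MNAR variable. For $j\notin\M$, the function $g_j$ is constant, so $f_j=h_j/\int h_j$. Thus $(\alpha,\Sigma)$ is identified, and then $g_j=h_j/f_j$ a.e.\ for every $j$.

\emph{(b) Mechanism parameters.}
Each $F_j$ is injective. So $\phi_j=F_j^{-1}(g_j)$ for $j\notin\M$. For $m\in\M$, the identity $\phi_m^0+\phi_m^1y=F_m^{-1}(g_m(y))$ holds for a.e.\ $y$ and determines both coefficients.

\emph{(c) Loading matrix.}
Since $r<p$, the smallest eigenvalue of $\Sigma$ is $\sigma^2$. Hence $B^TB=\Sigma-\sigma^2\Id_p$ is identified. If $(B')^TB'=B^TB$, then $\|B'x\|=\|Bx\|$ for all $x\in\R^p$. As $B$ is onto, $Bx\mapsto B'x$ is a well-defined linear isometry of $\R^r$, that is, $B'=OB$ with $O$ orthogonal.

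If the rows $b_i$ of $B$ are orthogonal, then $b_iB^TB=\|b_i\|^2b_i$. When their norms are distinct, the $\|b_i\|^2$ are the non-zero eigenvalues of $B^TB$ and are simple. So $B^TB$ determines the rows up to order and sign, and the normalization fixes the signs.
\end{proof}

\paragraph{Functions that are strictly monotone on an interval}
Suppose instead that $F_m:\R\to[0,1]$ is strictly monotone on an open interval $I$ and takes only the values $0$ or $1$ elsewhere. Parts (a) and (c) do not involve $F_m$. Part (b) is unchanged, provided that $\phi_m^0+\phi_m^1y\in I$ for some $y$. Indeed, $0<g_m<1$ then holds on a non-empty open set, and every value of $F_m$ in $(0,1)$ has a unique preimage. The same applies to $j\notin\M$ when $\phi_j\in I$.

\section{Proof of Proposition~\ref{prop:exact}}\label{app:exact}

\begin{proof}
Take two laws with the same observed law, and mark the parameters of the second with primes. By Appendix~\ref{app:main}, the off-diagonal entries of $\Sigma$ and $\Sigma'$ agree. So do the mean, variance and mechanism parameters of every variable that is not MNAR or is correlated with another one.

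It remains to consider $m\in\M$ with $\Sigma_{mk}=0$ for all $k\ne m$. Write $F=F_m$ and $(\mu,v,a,b)=(\alpha_m,\Sigma_{mm},\phi_m^0,\phi_m^1)$. We may assume that $F$ is increasing, since replacing $(F,a,b,\lambda,x_0)$ by $(F(-\,\cdot),-a,-b,-\lambda,-x_0)$ preserves both $g_m$ and \eqref{eq:exc}. The equality $h_m=h_m'$ reads
\begin{equation}\label{eq:Q}
Q(y):=\log\frac{f_m'(y)}{f_m(y)}=\log F(a+by)-\log F(a'+b'y)\quad\text{a.e.},
\end{equation}
where $Q$ is a polynomial of degree at most two. Note that $\log F$ is bounded on every interval $[c,\infty)$.

\emph{Case $bb'\ge0$.}
On some half-line, both arguments of $F$ in \eqref{eq:Q} are bounded below. So $Q$ is bounded there and is therefore constant. Since $f_m$ and $f_m'$ integrate to one, $Q=0$. Thus $(\mu',v')=(\mu,v)$, and $(a',b')=(a,b)$ because $F$ is injective.

\emph{Case $bb'<0$.}
The right-hand side of \eqref{eq:Q} is strictly monotone, so $Q$ is affine with some slope $t\neq0$. Consequently
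\[
v'=v,\qquad \mu'=\mu+tv,\qquad Q(y)=t\,(y-\mu-tv/2).
\]
When one argument of $F$ in \eqref{eq:Q} tends to $-\infty$, the other tends to $+\infty$. Letting each in turn tend to $-\infty$, we get
\[
\log F(x)=\frac tb\,x+O(1)\qquad\text{and}\qquad\log F(x)=-\frac t{b'}\,x+O(1)
\]
as $x\to-\infty$ outside a null set. Hence $b'=-b$. With $\lambda=t/b$, $x_0=(a+a')/2$ and $u=a+by-x_0$, Equation~\eqref{eq:Q} becomes
\[
\log F(x_0+u)-\log F(x_0-u)=\lambda(u-\kappa)\quad\text{a.e.},
\qquad \kappa:=a+b\mu+\tfrac12\lambda b^2v-x_0 .
\]
The left-hand side is odd in $u$ and $\lambda\neq0$, so $\kappa=0$. Thus $m$ is exceptional.

In both cases $v'=v$. So $\Sigma$ is always identifiable, and the proof of (c) applies. If no index is exceptional, only the first case occurs, and $(\alpha,\phi)$ is identifiable.

\emph{Converse.}
Let $m$ be exceptional. Keep $B$, $\sigma^2$ and the parameters of the other variables, and set
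\[
(\mu',a',b')=(\mu+\lambda bv,\ 2x_0-a,\ -b).
\]
This is a different parameter value because $b\neq0$. With $u=a+by-x_0$, the second equation of \eqref{eq:exc} gives $f_m'(y)=e^{\lambda u}f_m(y)$. The first then gives
\[
h_m'(y)=f_m'(y)F(x_0-u)=f_m(y)F(x_0+u)=h_m(y)\quad\text{a.e.}
\]
Under both parameter values, take the $\Omega_j$ mutually independent given $Y$. Then $(Y_m,\Omega_m)$ is independent of the other variables and their masks. It enters the observed law only through $h_m$, since $\PP(\Omega_m=0)=1-\int h_m$. The two observed laws therefore coincide.
\end{proof}

\end{document}
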